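\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof for quadratic $2$D NLS]{A short proof of well-posedness for the two dimensional quadratic nonlinear Schr\"odinger equation with angular regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B30}
\keywords{Schr\"odinger equation; well-posedness; angular regularity; nonlinear smoothing}

\begin{document}

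\begin{abstract}
This paper treats the Schr\"odinger equation on $\R^2$ with the nonlinearity $|u|^2$.
Hirayama, Kinoshita, and Okamoto showed that it is locally well-posed for data in $H^s(\R^2)$, $-1/2<s\le-1/4$, with at least $-2s-1/2$ angular derivatives.
We give a short proof of their theorem, including the endpoints, and show that the nonlinear part of the solution lies in $L^2$.
The tools are the ordinary Fourier restriction norm and two convolution estimates, both obtained from the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u-\Delta u=\mu|u|^2, \quad (t,x)\in\R\times\R^2,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
for a complex-valued function $u$, where $\mu\in\C\setminus\{0\}$.
Scaling suggests the critical Sobolev index $-1$.
The actual threshold is higher, because two waves of high frequency can resonate and produce a wave of low frequency.

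Well-posedness in $L^2$ follows from the Strichartz estimates, as in Tsutsumi \cite{Ts87}.
The range $s>-1/4$ was reached by Kenig, Ponce, and Vega \cite{KPV96} on $\R$, by Colliander, Delort, Kenig, and Staffilani \cite{CDKS01} on $\R^2$, and by Tao \cite{Tao01} on $\R^3$.
At $s=-1/4$ the usual bilinear estimate in $X^{s,b}$ is false \cite{NTT01}.
Kishimoto and Tsugawa \cite{KT10} on $\R$, and Kishimoto \cite{Ki08} on $\R^2$, obtained this endpoint by modifying the norm in the spirit of Bejenaru and Tao \cite{BT06}; see also \cite{Wa09}.
Below $-1/4$, Iwabuchi and Uriya \cite{IU15} proved norm inflation.

Hirayama, Kinoshita, and Okamoto \cite{HKO} discovered that regularity in the polar angle $\theta$ lowers the threshold. Put
\[
\jb{\Omega}^\sigma=(1-\partial_\theta^2)^{\sigma/2},\qquad
\|f\|_{H^{s,\sigma}}=\|\jb{\Omega}^\sigma f\|_{H^s(\R^2)},\qquad U(t)=e^{-it\Delta}.
\]
Our purpose is to give a simpler proof of their main theorem \cite[Theorem~1.1]{HKO}, which is the first assertion below.
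The space $X^{0,b}(I)$ and the meaning of $|u|^2$ are given in Section~\ref{sec2}.

\begin{thm}\label{thm1}
If $-1/2<s\le-1/4$ and $\sigma\ge-2s-1/2$, the problem \eqref{NLS} is locally well-posed in $H^{s,\sigma}(\R^2)$.

More precisely, there is $b=b(s)\in(0,1/2)$ such that for every $R\ge1$ the following holds on some interval $I=[-T,T]$, $T>0$.
If $\|u_0\|_{H^{s,\sigma}}\le R$, then \eqref{NLS} has exactly one solution $u\in C(I;H^{s,\sigma})$ with $u-U(t)u_0\in X^{0,b}(I)$.
On this ball of data, $u_0\mapsto u-U(t)u_0$ is Lipschitz with values in $C(I;H^{0,\sigma})$.
In particular, $u_0\mapsto u$ is Lipschitz with values in $C(I;H^{s,\sigma})$.
\end{thm}

\begin{rem}
The case $(s,\sigma)=(-1/4,0)$ is Kishimoto's theorem, and it needs no separate argument here.
The lower bound on $\sigma$ is optimal by \cite[Theorem~1.3]{HKO}. We do not reprove the negative results of \cite{HKO}.
\end{rem}

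Let us compare the two proofs.
The one in \cite{HKO}, which is the only earlier proof we know, iterates in a sum of modified Fourier restriction spaces.
It relies on the nonlinear Loomis--Whitney inequality \cite{BCW05,BHT10,KS21} and on a convolution estimate for thickened hypersurfaces of revolution \cite[Theorem~3.4]{HKO}, which requires a long geometric argument.
We use none of these. Instead we write $u=z+w$ with $z=U(t)u_0$, and look for $w$ at the level of $L^2$.

The terms $z\overline w$, $w\overline z$, and $|w|^2$ are then subcritical for all $s>-1/2$, even without angular regularity.
They can be estimated in $X^{0,b}$ with $b<1/2$, where the logarithmic divergence found in \cite{NTT01} and \cite[Proposition~2.5]{HKO} does not occur.
Angular regularity is needed only for $|z|^2$, a product of free waves.
For this term, one application of the Cauchy--Schwarz inequality produces an explicit rotation invariant kernel, and the Sobolev embedding on the circle gives the endpoint $\sigma=-2s-1/2$ directly.
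This step, Lemma~\ref{lem:angular}, is the main new point.
Apart from that embedding, we quote only the standard linear estimates in Lemma~\ref{lem:linear}.
Our computations are specific to the quadratic symbol, whereas \cite[Theorem~3.4]{HKO} also covers other radial symbols.

Several ideas are borrowed.
Solving for a smoother remainder, with the explicit terms estimated separately, is the method of Bourgain \cite{Bo96} and Da Prato and Debussche \cite{DPD02}, applied here to deterministic data.
Lemma~\ref{lem:trilinear} is essentially known in dyadic form; compare \cite{BDS08} and \cite[Proposition~4.3]{HKO}.
We prove it by the double Cauchy--Schwarz argument of Koch and Steinerberger \cite{KS15}, which for paraboloids leaves only a linear change of variables.
Lemma~\ref{lem:angular} is related in form to the frequency-restricted estimates of Correia, Oliveira, and Silva \cite{COS23}.
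Its proof was suggested by the use of Radon transforms of densities in the bilinear identities of Planchon and Vega \cite{PV09}.

In Section~\ref{sec2} we state two bilinear estimates and deduce Theorem~\ref{thm1} from them.
Section~\ref{sec3} contains the two convolution estimates, and Section~\ref{sec4} derives the bilinear estimates.

\section{Notation and Preliminaries}\label{sec2}

From now on we fix $s\in(-1/2,-1/4]$ and set
\[
\sigma_0=-2s-\tfrac12\in[0,\tfrac12),\qquad
\varepsilon=\tfrac16\bigl(s+\tfrac12\bigr),\qquad b=\tfrac12-\varepsilon.
\]
We also fix $\sigma\ge\sigma_0$. Implicit constants may depend on $s$, $\sigma$, and $\mu$.
Choose a real $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\chi_T(t)=\chi(t/T)$.
We write $\jb{x}=(1+|x|^2)^{1/2}$, $e_\theta=(\cos\theta,\sin\theta)$, and $\xi\wedge\eta=\det(\xi,\eta)$.
The spatial Fourier transform of $f$ is $\widehat f$, and $P_{\le N}$ is the multiplier with symbol $\chi(|\xi|/N)$.
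A function is \emph{band-limited} if its spatial frequencies lie in a bounded set. Finally,
\[
\I h(t)=\int_0^tU(t-t')h(t')\,dt'.
\]

By a solution of \eqref{NLS} on $I$ we mean $u\in C(I;H^s)$ with $u(0)=u_0$ such that $|P_{\le N}u|^2$ converges in the sense of distributions as $N\to\infty$, and the equation holds with this limit in place of $|u|^2$.

\subsection{Function spaces}
Let
\[
\widetilde u(\lambda,\xi)=(\F_{t,x}u)(\lambda+|\xi|^2,\xi),\qquad
\|u\|_{X^{s',b'}}=\|\jb{\xi}^{s'}\jb{\lambda}^{b'}\widetilde u\|_{L^2_{\lambda,\xi}}.
\]
The space $X^{s',b'}(I)$ consists of the restrictions to $I\times\R^2$, with the quotient norm.
Since $0<b<1/2<1-b$, the $L^4$ Strichartz estimate and \cite[Lemmas~2.1 and~2.3]{GTV97} give the following familiar facts.

\begin{lem}\label{lem:linear}
For fixed $\psi\in C_0^\infty(\R)$ we have $\|\psi(t)U(t)f\|_{X^{s,b}}\lesssim\|f\|_{H^s}$.
The space $X^{0,1-b}$ embeds in $L^4(\R\times\R^2)$ and in $(C\cap L^\infty)(\R;L^2)$.
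For $0<T\le1$,
\begin{equation}\label{duhamel}
\|\chi_T\I h\|_{X^{0,b}}\lesssim T^{1-2b}\|h\|_{X^{0,-b}},\qquad
\|\chi_T\I h\|_{X^{0,1-b}}\lesssim\|h\|_{X^{0,-b}}.
\end{equation}
\end{lem}

Let $E$ be a space of the form $H^{s'}$ or $X^{s',b'}$.
Spatial rotations act unitarily on $E$, so each $f\in E$ is the orthogonal sum of its angular modes $f_n$, $n\in\Z$, where rotation through $\alpha$ multiplies $f_n$ by $e^{in\alpha}$. We put
\[
\|f\|_{E_\sigma}^2=\|\jb{\Omega}^\sigma f\|_E^2=\sum_{n\in\Z}\jb{n}^{2\sigma}\|f_n\|_E^2,
\]
so that $H^s_\sigma=H^{s,\sigma}$. Band-limited functions with finitely many modes are dense in $E_\sigma$.
As $\jb{\Omega}^\sigma$ commutes with $U(t)$, it may be inserted in all the estimates of Lemma~\ref{lem:linear}.
For products we use the following form of the Leibniz rule.

\begin{lem}\label{lem:leibniz}
Let $E,E',E''$ be spaces as above. Let $B(f,g)\in E''$ be defined for band-limited $f\in E$ and $g\in E'$.
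Suppose that $B$ is sesquilinear, commutes with rotations, and satisfies
\[
\|B(f,g)\|_{E''}\lesssim\min\bigl(\|f\|_{E_{\sigma_0}}\|g\|_{E'},\ \|f\|_E\|g\|_{E'_{\sigma_0}}\bigr).
\]
Then $\|B(f,g)\|_{E''_\sigma}\lesssim\|f\|_{E_\sigma}\|g\|_{E'_\sigma}$.
\end{lem}

\begin{proof}
If $\sigma=0$ there is nothing to prove. Let $\sigma>0$, $f_{>M}=\sum_{|n|>M}f_n$, and $f_{\le M}=f-f_{>M}$. Summing a geometric series gives
\[
\|f\|_{E_\sigma}^2\sim\|f\|_E^2+\sum_{M=1,2,4,\dots}M^{2\sigma}\|f_{>M}\|_E^2,
\]
and the same holds with $f_{>2M}$ in place of $f_{>M}$.
Since $B(f_{\le M},g_{\le M})$ has no modes with $|n|>2M$,
\begin{align*}
\|B(f,g)_{>2M}\|_{E''}&\le\|B(f_{>M},g)\|_{E''}+\|B(f_{\le M},g_{>M})\|_{E''}\\
&\lesssim\|f_{>M}\|_E\|g\|_{E'_{\sigma_0}}+\|f\|_{E_{\sigma_0}}\|g_{>M}\|_{E'}.
\end{align*}
Multiply by $M^\sigma$, take the $\ell^2$ norm in $M$, and use $\sigma\ge\sigma_0$.
\end{proof}

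\subsection{Two bilinear estimates and proof of Theorem~\ref{thm1}}
The first estimate controls the terms that contain the remainder.

\begin{prop}\label{prop:product}
For band-limited $u$ and $v$,
\[
\|u\overline v\|_{X^{0,-b}}+\|v\overline u\|_{X^{0,-b}}\lesssim\|u\|_{X^{s,b}}\|v\|_{X^{0,b}}.
\]
\end{prop}

The second concerns the interaction of two free waves,
\[
\Q(f,g)=\chi\,\I\bigl[U(\cdot)f\ \overline{U(\cdot)g}\,\bigr].
\]

\begin{prop}\label{prop:free}
For band-limited $f,g\in H^s$,
\[
\sup_{t\in\R}\|\Q(f,g)(t)\|_{L^2}+\|\Q(f,g)\|_{X^{0,b}}
\lesssim\min\bigl(\|f\|_{H^{s,\sigma_0}}\|g\|_{H^s},\ \|f\|_{H^s}\|g\|_{H^{s,\sigma_0}}\bigr).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We apply Lemma~\ref{lem:leibniz} to the two products, to $\Q$, and to $\Q(\cdot,\cdot)(t)$ for each $t$. This gives
\begin{gather}
\|u\overline v\|_{X^{0,-b}_\sigma}+\|v\overline u\|_{X^{0,-b}_\sigma}\lesssim\|u\|_{X^{s,b}_\sigma}\|v\|_{X^{0,b}_\sigma},\label{product-sigma}\\
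\sup_{t\in\R}\|\Q(f,g)(t)\|_{H^{0,\sigma}}+\|\Q(f,g)\|_{X^{0,b}_\sigma}\lesssim\|f\|_{H^{s,\sigma}}\|g\|_{H^{s,\sigma}}.\label{free-sigma}
\end{gather}
By density, the products extend to $X^{s,b}\times X^{0,b}$ and $\Q$ extends to $H^{s,\sigma}\times H^{s,\sigma}$.
The extended products are local in time, because $P_{\le N}$ acts only on $x$.
Moreover $\Q(f,g)\in C(\R;H^{0,\sigma})$. This is clear for band-limited $f,g$ with finitely many modes, and follows in general from \eqref{free-sigma}.

Let $\|u_0\|_{H^{s,\sigma}}\le R$, $T\le1$, $z=\chi(t)U(t)u_0$, and
\[
\mathcal G(z,w)=z\overline w+w\overline z+w\overline w.
\]
If $w\in X^{0,b}$, then in the interior of $I\times\R^2$ the functions $|P_{\le N}(z+w)|^2$ converge to $(\partial_t+i\Delta)\Q(u_0,u_0)+\mathcal G(z,w)$ as distributions.
Hence $u=z+w$ is a solution on $I$ if and only if $w=\Gamma(w)$ on $I$, where
\[
\Gamma(w)=-i\mu\,\Q(u_0,u_0)-i\mu\,\chi_T\I\,\mathcal G(z,w).
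\]

\emph{Existence and dependence on the data.}
By \eqref{free-sigma}, $\|\Gamma(0)\|_{X^{0,b}_\sigma}\le C_0R^2$.
On the ball $\|w\|_{X^{0,b}_\sigma}\le2C_0R^2$, the estimates \eqref{duhamel} and \eqref{product-sigma} and the embedding $X^{0,b}_\sigma\subset X^{s,b}_\sigma$ give
\[
\|\Gamma(w)-\Gamma(w')\|_{X^{0,b}_\sigma}\lesssim T^{1-2b}R^2\|w-w'\|_{X^{0,b}_\sigma}.
\]
If $T^{1-2b}R^2$ is small, $\Gamma$ is therefore a contraction of this ball.
Its fixed point $w$ is the sum of $-i\mu\Q(u_0,u_0)$ and an element of $X^{0,1-b}_\sigma$, so $w\in C(\R;H^{0,\sigma})$.
If $z',w'$ correspond to another datum $u_0'$ of norm at most $R$, the same estimates give first
$\|w-w'\|_{X^{0,b}_\sigma}\lesssim R\|u_0-u_0'\|_{H^{s,\sigma}}$ and then
\[
\sup_t\|w(t)-w'(t)\|_{H^{0,\sigma}}\lesssim R^3\|u_0-u_0'\|_{H^{s,\sigma}}.
\]

\emph{Uniqueness.}
Let $z+w$ and $z+w'$ be solutions on $I$ with $w,w'\in X^{0,b}$ of any size, and let $d=w-w'$.
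If $d(t_0)=0$ for some $t_0\in I$, then on $I$
\[
d(t)=-i\mu\int_{t_0}^tU(t-t')\bigl[(z+w)\overline d+d\,\overline{(z+w')}\,\bigr](t')\,dt'.
\]
Let $I'=I\cap[t_0-\delta,t_0+\delta]$. For $t\in I'$ we may replace $d$ on the right by any extension of $d|_{I'}$.
Proposition~\ref{prop:product} and \eqref{duhamel} then yield
$\|d\|_{X^{0,b}(I')}\le C\delta^{1-2b}\|d\|_{X^{0,b}(I')}$, with $C$ independent of $t_0$ and $\delta\le1$.
Thus $d=0$ on $I'$ for a fixed small $\delta$. Starting at $t_0=0$, we cover $I$ in finitely many steps.
\end{proof}

\begin{rem}
Our auxiliary space differs from that of \cite{HKO}, but the solutions are the same.
Indeed, on $I$ the functions $z+\Gamma^n(0)$ are the ordinary Picard iterates of \eqref{NLS}, and both constructions produce their limit.
\end{rem}

\section{Key convolution estimates}\label{sec3}

We write $\int_*$ for integration in $\lambda_2,\lambda_3\in\R$ and $\xi,\eta\in\R^2$, with
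\begin{equation}\label{resonance}
\lambda_1=\lambda_2+\lambda_3-2\xi\cdot\eta.
\end{equation}
In this notation Plancherel's theorem reads
\begin{equation}\label{plancherel}
\int u_1\overline{u_2}\,\overline{u_3}\,dtdx
=c\int_*\widetilde u_1(\lambda_1,\xi+\eta)\,\overline{\widetilde u_2(\lambda_2,\eta)}\ \overline{\widetilde u_3(\lambda_3,\xi)}.
\end{equation}
The first estimate uses no angular regularity. It rests on the fact that, by \eqref{resonance}, $\xi$ and $\eta$ are far from parallel when the $\lambda_j$ are small compared with $|\xi||\eta|$.

\begin{lem}\label{lem:trilinear}
For nonnegative $F_1,F_2,F_3\in L^2(\R\times\R^2)$,
\[
\int_*\frac{\jb{\xi}^{-s}\jb{\eta}^{-s}}{\jb{\lambda_1}^b\jb{\lambda_2}^b\jb{\lambda_3}^b}\,
F_1(\lambda_1,\xi+\eta)F_2(\lambda_2,\eta)F_3(\lambda_3,\xi)\lesssim\prod_{j=1}^3\|F_j\|_{L^2}.
\]
\end{lem}

\begin{proof}
Normalize $\|F_j\|_{L^2}=1$, put $\Lambda=\max_j\jb{\lambda_j}$, and recall that $-s=\frac12-6\varepsilon$.

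Consider first the region where $\jb{\xi}\jb{\eta}\le6\Lambda$ and $\Lambda=\jb{\lambda_i}$. There the weight is at most a constant times
\[
\Lambda^{-5\varepsilon}\prod_{j\ne i}\jb{\lambda_j}^{-b}\le\prod_{j\ne i}\jb{\lambda_j}^{-(1-b)}.
\]
The required bound follows from \eqref{plancherel}, H\"older's inequality with $u_i$ in $L^2$ and the other two factors in $L^4$, and the embedding $X^{0,1-b}\subset L^4$.

In the remaining region, $6\Lambda<\jb{\xi}\jb{\eta}$, the weight is at most
\[
\bigl(\jb{\xi}\jb{\eta}\,m(\lambda_1)m(\lambda_2)m(\lambda_3)\bigr)^{\frac12},\qquad m(\lambda)=\jb{\lambda}^{-1-2\varepsilon}\in L^1(\R).
\]
Divide $\R^2$ into the unit disc and sixteen equal sectors of its exterior.
It suffices to treat $(\eta,\xi)\in S_2\times S_3$ for each pair of these pieces that occurs in the region.
Put $G_2=\one_{S_2}(\eta)\jb{\eta}^{1/2}F_2$ and $G_3=\one_{S_3}(\xi)\jb{\xi}^{1/2}F_3$.
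By the Cauchy--Schwarz inequality in $\lambda_1$ and $\zeta=\xi+\eta$, it is enough to prove $\|W\|_{L^2_\zeta}\lesssim1$ uniformly in $\lambda_1$, where
\[
W(\zeta)=\iint\bigl(m(\lambda_2)m(\lambda_3)\bigr)^{\frac12}G_2(\lambda_2,\eta)G_3(\lambda_3,\xi)\,d\lambda_2d\eta.
\]
Here $\xi=\zeta-\eta$, and $\lambda_3$ is determined by \eqref{resonance}. The map $(\lambda_2,\eta)\mapsto(\lambda_3,\xi)$ preserves measure.
We use the Cauchy--Schwarz inequality again, pairing $G_2$ with $m(\lambda_3)^{1/2}$ and $G_3$ with $m(\lambda_2)^{1/2}$. This gives $W^2\le W_2W_3$, where
\begin{align*}
W_2(\zeta)&=\iint G_2(\lambda_2,\eta)^2\,\one_{S_3}(\zeta-\eta)\,m\bigl(\lambda_1-\lambda_2+2\eta\cdot(\zeta-\eta)\bigr)\,d\lambda_2d\eta,\\
W_3(\zeta)&=\iint G_3(\lambda_3,\xi)^2\,\one_{S_2}(\zeta-\xi)\,m\bigl(\lambda_1-\lambda_3+2\xi\cdot(\zeta-\xi)\bigr)\,d\lambda_3d\xi.
\end{align*}

If $S_3$ is the disc, then $\|W_3\|_{L^\infty}\lesssim1$. Also $\|W_2\|_{L^1}\lesssim1$, because
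\[
\int_{|\xi|\le1}m(a+2\eta\cdot\xi)\,d\xi\lesssim\jb{\eta}^{-1}\qquad\text{uniformly in }a\in\R.
\]
The case where $S_2$ is the disc is symmetric.

Suppose that both pieces are sectors. Since the pair occurs in the region, \eqref{resonance} shows that some $(\eta,\xi)\in S_2\times S_3$ satisfies
$2|\xi\cdot\eta|\le3\Lambda<\frac12\jb{\xi}\jb{\eta}\le|\xi||\eta|$.
The angle between these two vectors lies in $[\pi/3,2\pi/3]$.
As the sectors have aperture $\pi/8$, the angle lies in $[\pi/12,11\pi/12]$ throughout $S_2\times S_3$.
Hence, for all $(\eta,\xi)\in S_2\times S_3$ and $a,a'\in\R$,
\[
\int_{\R^2}m(a+2\eta\cdot\zeta)\,m(a'+2\xi\cdot\zeta)\,d\zeta=\frac{\|m\|_{L^1}^2}{4|\xi\wedge\eta|}\lesssim\frac1{\jb{\xi}\jb{\eta}}.
\]
By Fubini's theorem, $\int W_2W_3\,d\zeta\lesssim1$.
\end{proof}

The second estimate involves only spatial frequencies. For $F,G\in L^2(\R^2)$ and an interval $J\subset\R$, define
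\begin{gather*}
A_J(\xi)=\int_{\{\eta\,:\,\xi\cdot\eta\in J\}}|\eta|^{-2s}\,|F(\xi+\eta)|\,|G(\eta)|\,d\eta,\\
D=\min\bigl(\|\jb{\Omega}^{\sigma_0}F\|_{L^2}\|G\|_{L^2},\ \|F\|_{L^2}\|\jb{\Omega}^{\sigma_0}G\|_{L^2}\bigr).
\end{gather*}

\begin{lem}\label{lem:angular}
Let $L,\ell>0$, and let $\mathcal J$ be a finite family of disjoint subintervals of $[-L,L]$, each of length at most $\ell$. Then
\[
\sum_{J\in\mathcal J}\|A_J\|_{L^2}^2\lesssim L\,\ell^{-2s}D^2.
\]
\end{lem}

\begin{proof}
Put $\beta=2\sigma_0\in[0,1)$, so that $-4s=1+\beta$. When $\beta=0$ we read $1/\beta$ as $\infty$.
Write $\xi=r\omega$ with $r>0$ and $\omega\in\Sp^1$. Since $\omega\wedge(\xi+\eta)=\omega\wedge\eta$, the Cauchy--Schwarz inequality gives
\[
A_J(\xi)^2\le\int_{\xi\cdot(\zeta-\xi)\in J}|\omega\wedge\zeta|^\beta|F(\zeta)|^2\,d\zeta\
\int_{\xi\cdot\eta\in J}\frac{|\eta|^{1+\beta}}{|\omega\wedge\eta|^\beta}|G(\eta)|^2\,d\eta.
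\]
We sum over $J$, using $\sum_J\one_J(x)\one_J(y)\le\one_{|x-y|\le\ell}\one_{|y|\le L}$, and integrate in $\xi$. The result is
\begin{equation}\label{kernel-form}
\sum_{J\in\mathcal J}\|A_J\|_{L^2}^2\le\iint k(\zeta,\eta)|F(\zeta)|^2|G(\eta)|^2\,d\zeta d\eta,
\end{equation}
where
\[
k(\zeta,\eta)=\int_{\Sp^1}\int_0^\infty
\one_{|\omega\cdot(\zeta-\eta)-r|\le\ell/r}\,\one_{|\omega\cdot\eta|\le L/r}\,
|\omega\wedge\zeta|^\beta\frac{|\eta|^{1+\beta}}{|\omega\wedge\eta|^\beta}\,r\,dr\,d\omega.
\]
We claim that
\begin{equation}\label{kernel-bound}
\|k(\rho e_\theta,\eta)\|_{L^{1/\beta}_\theta(0,2\pi)}\lesssim L\,\ell^{\frac{1+\beta}2}=L\,\ell^{-2s}
\qquad\text{for all }\rho>0,\ \eta\ne0.
\end{equation}

To see this, restrict $r$ to $[K,2K)$ with $K\in2^{\Z}$.
The first condition in $k$ then confines $r$ to an interval of length at most $\min(K,2\ell/K)$, and it forces $|\omega\cdot(\zeta-\eta)|\le2K+\ell/K$. Therefore
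\begin{equation}\label{kernel-split}
\begin{split}
k(\zeta,\eta)\lesssim\sum_{K\in2^{\Z}}\min(K^2,\ell)\int_{|\omega\cdot\eta|\le L/K}
&\Bigl(\one_{|\omega\cdot(\zeta-\eta)|\le2K+\ell/K}\,|\omega\wedge\zeta|^\beta\Bigr)\\
&\times\frac{|\eta|^{1+\beta}}{|\omega\wedge\eta|^\beta}\,d\omega.
\end{split}
\end{equation}
Let $\zeta=\rho e_\theta$. The map $\theta\mapsto\omega\cdot\zeta$ is at most two-to-one, and its derivative has modulus $|\omega\wedge\zeta|$. So for every interval $V$,
\[
\int_0^{2\pi}\one_{\omega\cdot\zeta\in V}\,|\omega\wedge\zeta|\,d\theta\le2|V|.
\]
Consequently the expression in large parentheses in \eqref{kernel-split} has $L^{1/\beta}_\theta$ norm $\lesssim(K+\ell/K)^\beta$; for $\beta=0$ this is trivial.
Next, for any $a>0$,
\[
\int_{|\omega\cdot\eta|\le a}\frac{|\eta|^{1+\beta}}{|\omega\wedge\eta|^\beta}\,d\omega
=|\eta|\int_0^{2\pi}\one_{|\cos\alpha|\le a/|\eta|}\,\frac{d\alpha}{|\sin\alpha|^\beta}\lesssim a.
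\]
Indeed, if $a\le|\eta|/2$, we integrate over a set of measure $O(a/|\eta|)$ on which $|\sin\alpha|\sim1$. If $a>|\eta|/2$, we use the integrability of $|\sin\alpha|^{-\beta}$.
By Minkowski's inequality, the left side of \eqref{kernel-bound} is thus at most a constant times
\begin{align*}
\sum_{K\in2^{\Z}}\min(K^2,\ell)\Bigl(K+\frac\ell K\Bigr)^\beta\frac LK
&\lesssim L\sum_{K\le\sqrt\ell}\ell^\beta K^{1-\beta}+L\sum_{K>\sqrt\ell}\ell K^{\beta-1}
\lesssim L\,\ell^{\frac{1+\beta}2}.
\end{align*}
This proves \eqref{kernel-bound}.

Now write $\zeta=\rho e_\theta$ and $\eta=\rho'e_{\theta'}$ in \eqref{kernel-form}.
H\"older's inequality, \eqref{kernel-bound}, and the Sobolev embedding $H^{\beta/2}(\Sp^1)\subset L^{2/(1-\beta)}(\Sp^1)$ give
\[
\int_0^{2\pi}k(\rho e_\theta,\eta)|F(\rho e_\theta)|^2\,d\theta
\lesssim L\,\ell^{-2s}\|F(\rho e_\theta)\|_{H^{\sigma_0}_\theta}^2.
\]
Integrating against $|G(\eta)|^2\rho\,d\rho\,d\eta$, we obtain the bound $L\ell^{-2s}\|\jb{\Omega}^{\sigma_0}F\|_{L^2}^2\|G\|_{L^2}^2$.
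Finally, $k$ is invariant under simultaneous rotation of $\zeta$ and $\eta$, so it depends on the angles only through $\theta-\theta'$.
Hence \eqref{kernel-bound} holds equally for the norm in $\theta'$, and the same argument places $\jb{\Omega}^{\sigma_0}$ on $G$ instead.
\end{proof}

\section{Proof of the bilinear estimates}\label{sec4}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Test $u\overline v$ and $v\overline u$ against $u_3\in X^{0,b}$ and use \eqref{plancherel}.
The resulting frequency weights are $\jb{\xi+\eta}^{-s}$ and $\jb{\eta}^{-s}$, respectively.
Both are $\lesssim\jb{\xi}^{-s}\jb{\eta}^{-s}$, so Lemma~\ref{lem:trilinear} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Define $A_J$ and $D$ with $F=\jb{\cdot}^s\widehat f$ and $G=\jb{\cdot}^s\widehat g$.
Since the Fourier transform commutes with rotations, $D$ is the right side of the desired estimate.
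The spatial Fourier transform of $U(t)f\,\overline{U(t)g}$ is
\[
c\,e^{it|\xi|^2}\int_{\R^2}e^{2it\xi\cdot\eta}\,\widehat f(\xi+\eta)\overline{\widehat g(\eta)}\,d\eta.
\]
Write $U(t)f\,\overline{U(t)g}=h_1+h_2$, where $h_1$ comes from $|\eta|\le\jb{\xi}$ and $h_2$ from $|\eta|>\jb{\xi}$.

In the first region, $\jb{\xi+\eta}^{-s}\jb{\eta}^{-s}\lesssim\jb{\xi}^{-s}\jb{\eta}^{-s}$.
By duality and Lemma~\ref{lem:trilinear},
\[
\|\chi_2^2\,h_1\|_{X^{0,-b}}\lesssim\|\chi_2U(t)f\|_{X^{s,b}}\|\chi_2U(t)g\|_{X^{s,b}}\lesssim D.
\]
Since $\chi_2=1$ on $[-2,2]$, we have $\chi\I h_1=\chi\I[\chi_2^2h_1]$, and Lemma~\ref{lem:linear} bounds both norms of this term.

In the second region, $\jb{\xi+\eta}^{-s}\jb{\eta}^{-s}\lesssim|\eta|^{-2s}$, which is the weight in $A_J$.
The spatial Fourier transform of $\I h_2(t)$ is $c\,e^{it|\xi|^2}q(t,\xi)$, where
\[
q(t,\xi)=\int_{|\eta|>\jb{\xi}}\Bigl(\int_0^te^{2it'\xi\cdot\eta}\,dt'\Bigr)\widehat f(\xi+\eta)\overline{\widehat g(\eta)}\,d\eta.
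\]
It remains to bound $\chi q$ in $L^\infty_tL^2_\xi$ and in $H^b_tL^2_\xi$. Below, $L$ runs over $1,2,4,\dots$.
For $|t|\le2$, the inner integral has modulus $\lesssim\jb{\xi\cdot\eta}^{-1}\lesssim\sum_LL^{-1}\one_{|\xi\cdot\eta|\le L}$.
Lemma~\ref{lem:angular}, applied to the single interval $[-L,L]$, gives
\begin{equation}\label{q-sup}
\sup_{|t|\le2}\|q(t)\|_{L^2}\lesssim\sum_LL^{-1}\|A_{[-L,L]}\|_{L^2}\lesssim\sum_LL^{-\frac12-s}D\lesssim D,
\end{equation}
because $s>-1/2$. It follows that
\[
\|\chi q\|_{H^b_tL^2_\xi}\le\|\chi q\|_{H^{b-1}_tL^2_\xi}+\|\partial_t(\chi q)\|_{H^{b-1}_tL^2_\xi}
\lesssim D+\|\chi\,\partial_tq\|_{H^{b-1}_tL^2_\xi}.
\]
As $\F_t\chi$ decays rapidly,
\[
|\F_t(\chi\,\partial_tq)(\lambda,\xi)|^2
\lesssim\Bigl(\sum_{j\in\Z}\jb{\lambda-2j}^{-4}A_{[j,j+1)}(\xi)\Bigr)^2
\lesssim\sum_{j\in\Z}\jb{\lambda-2j}^{-4}A_{[j,j+1)}(\xi)^2.
\]
We integrate this against $\jb{\lambda}^{2b-2}\lesssim\jb{j}^{2b-2}\jb{\lambda-2j}^2$ and apply Lemma~\ref{lem:angular} with $\ell=1$:
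\begin{align*}
\|\chi\,\partial_tq\|_{H^{b-1}_tL^2_\xi}^2
&\lesssim\sum_{j\in\Z}\jb{j}^{2b-2}\|A_{[j,j+1)}\|_{L^2}^2\\
&\lesssim\sum_LL^{2b-2}\sum_{-L\le j<L}\|A_{[j,j+1)}\|_{L^2}^2
\lesssim\sum_LL^{2b-1}D^2\lesssim D^2,
\end{align*}
because $b<1/2$. Together with \eqref{q-sup}, this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS08} I. Bejenaru and D. De Silva, \emph{Low regularity solutions for a 2D quadratic nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5805--5830.

\bibitem{BHT10} I. Bejenaru, S. Herr, and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.

\bibitem{BT06} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.

\bibitem{BCW05} J. Bennett, A. Carbery, and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.

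\bibitem{Bo96} J. Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{176} (1996), 421--445.

\bibitem{CDKS01} J. Colliander, J.-M. Delort, C. Kenig, and G. Staffilani, \emph{Bilinear estimates and applications to 2D NLS}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3307--3325.

\bibitem{COS23} S. Correia, F. Oliveira, and J. D. Silva, \emph{Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{DPD02} G. Da Prato and A. Debussche, \emph{Two-dimensional Navier--Stokes equations driven by a space-time white noise}, J. Funct. Anal. \textbf{196} (2002), 180--210.

\bibitem{GTV97} J. Ginibre, Y. Tsutsumi, and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{HKO} H. Hirayama, S. Kinoshita, and M. Okamoto, \emph{Sharp well-posedness for the Cauchy problem of the two dimensional quadratic nonlinear Schr\"odinger equation with angular regularity}, arXiv:2209.12176.

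\bibitem{IU15} T. Iwabuchi and K. Uriya, \emph{Ill-posedness for the quadratic nonlinear Schr\"odinger equation with nonlinearity $|u|^2$}, Commun. Pure Appl. Anal. \textbf{14} (2015), 1395--1405.

\bibitem{KPV96} C. Kenig, G. Ponce, and L. Vega, \emph{Quadratic forms for the 1-D semilinear Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3323--3353.

\bibitem{KS21} S. Kinoshita and R. Schippa, \emph{Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov--Kuznetsov equation}, arXiv:2003.02694.

\bibitem{Ki08} N. Kishimoto, Master's thesis, 2008, as cited in \cite{HKO}.

\bibitem{KT10} N. Kishimoto and K. Tsugawa, \emph{Local well-posedness for quadratic nonlinear Schr\"odinger equations and the ``good'' Boussinesq equation}, Differential Integral Equations \textbf{23} (2010), 463--493.

\bibitem{KS15} H. Koch and S. Steinerberger, \emph{Convolution estimates for singular measures and some global nonlinear Brascamp--Lieb inequalities}, arXiv:1404.4536.

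\bibitem{NTT01} K. Nakanishi, H. Takaoka, and Y. Tsutsumi, \emph{Counterexamples to bilinear estimates related with the KdV equation and the nonlinear Schr\"odinger equation}, Methods Appl. Anal. \textbf{8} (2001), 569--578.

\bibitem{PV09} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem{Tao01} T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. \textbf{123} (2001), 839--908.

\bibitem{Ts87} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\bibitem{Wa09} Y. Wang, \emph{Remark on well-posedness of quadratic Schr\"odinger equation with nonlinearity $u\overline u$ in $H^{-1/4}(\R)$}, arXiv:0910.0939.

\end{thebibliography}

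\end{document}
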